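\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.2cm,bottom=2.2cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\pa}{\partial^\alpha}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\lambda}
\newcommand{\lt}{\langle}
\newcommand{\rt}{\rangle}
\newcommand{\A}{\mathrm A}
\newcommand{\B}{\mathrm B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
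\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}
\newcommand{\lo}{\Delta_{\rm lo}}
\newcommand{\Lf}{L^4\cap L^\infty}
\newcommand{\Lt}{L^2\cap L^\infty}

\begin{document}

\title[Incompressible limit with large ill-prepared data]
{Incompressible limit of the Ericksen--Leslie parabolic-hyperbolic model with large ill-prepared data: global bounds and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low Mach number limit of the compressible Ericksen--Leslie model with inertia in $\R^2$ and $\R^3$. This limit was known for small, well-prepared data, with a rate on bounded time intervals. We remove both conditions on the data. On a finite or infinite time interval, the compressible solutions exist and are bounded uniformly in the small Mach number $\e$ if and only if the incompressible solution exists and is bounded.

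If the initial acoustic wave has size $\fa$, then the solenoidal velocity and the gradient and material derivative of the director converge in $L^2$, uniformly in time. The rate is $\e(\e+\fa)$ in three dimensions and $\e|\log\e|^{1/2}(\e+\fa)$ in two. We prove that both rates are optimal over the whole range from well-prepared to ill-prepared data.
\end{abstract}

\keywords{Ericksen--Leslie parabolic-hyperbolic model; incompressible limit; ill-prepared data; large data; optimal convergence rate}
\subjclass[2020]{76A15, 35B25, 35B40}
\maketitle

\section{Introduction}

\subsection{The compressible model with inertia}

The theory of Ericksen \cite{Eri} and Leslie \cite{Les} describes a nematic liquid crystal by a density $\rho$, a velocity $u\in\R^n$ and a director $d\in\mathbb S^{n-1}$. When the rotational inertia of the molecules is kept, the director obeys a wave equation. We consider, on $\R^+\times\R^n$ with $n=2,3$, the dimensionless system derived by Guo, Jiang, Li, Luo and Tang \cite{GJLLT}:
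\begin{equation}\label{csys}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho\dot u+\e^{-2}\na p(\rho)=\dv(\Sigma_1+\Sigma_2+\Sigma_3),\\
&\rho\ddot d=\kappa\Delta d+\Gamma d+\la_1(\dot d+\B d)+\la_2\A d.
\end{aligned}\right.
\end{equation}
A dot stands for $\p_t+u\cdot\na$, and $p(\rho)=\tilde a\rho^\gamma$ with $\tilde a>0$, $\gamma>1$. Our conventions are $(\na u)_{ij}=\p_iu_j$ and $(\dv\Sigma)_j=\p_i\Sigma_{ij}$. The matrices $\A$ and $\B$ are the symmetric and skew parts of $\na u$. With $\mathrm N=\dot d+\B d$,
\begin{equation}\label{stress}
\begin{aligned}
\Sigma_1&=\mu_4\A+\xi(\operatorname{tr}\A)\mathrm I,\qquad
\Sigma_2=\tfrac\kappa2|\na d|^2\mathrm I-\kappa\na d\odot\na d,\\
\Sigma_3&=\mu_1(d\cdot\A d)\,d\otimes d+\mu_2\,d\otimes\mathrm N+\mu_3\,\mathrm N\otimes d+\mu_5\,d\otimes\A d+\mu_6\,\A d\otimes d,\\
\Gamma&=-\rho|\dot d|^2+\kappa|\na d|^2-\la_2\,d\cdot\A d,
\end{aligned}
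\end{equation}
where $(\na d\odot\na d)_{ij}=\p_id\cdot\p_jd$. Throughout we make the same assumptions on the coefficients as \cite{GJLLT}:
\begin{equation}\label{coef}
\begin{gathered}
\la_1=\mu_2-\mu_3<0,\qquad \la_2=\mu_5-\mu_6=-(\mu_2+\mu_3),\\
\kappa>0,\quad \mu_1\ge0,\quad \mu_4>0,\quad \tfrac12\mu_4+\xi\ge0,\quad \mu_5+\mu_6+\la_2^2/\la_1\ge0.
\end{gathered}
\end{equation}

\subsection{The low Mach number scaling}

In \eqref{csys} the Mach number is $\e$, while the Reynolds number, the Ericksen number and the inertial constant equal $1$. We write $\rho=1+\e\phi$. After rescaling $t$, $u$, $\phi$ and $\e$ by constant factors, we may assume that $\kappa=p'(1)=1$. The formal limit as $\e\to0$ is
\begin{equation}\label{isys}
\left\{\begin{aligned}
&\dv\bar u=0,\qquad \dot{\bar u}+\na\bar\pi=\dv(\bar\Sigma_1+\bar\Sigma_2+\bar\Sigma_3),\\
&\ddot{\bar d}=\Delta\bar d+\bar\Gamma\bar d+\la_1(\dot{\bar d}+\bar\B\bar d)+\la_2\bar\A\bar d,
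\end{aligned}\right.
\end{equation}
where a bar means that a quantity is computed from $(1,\bar u,\bar d)$. Let $\PP$ be the Leray projector and $\QQ=\mathrm I-\PP$. The pair $(\phi,\QQ u)$ is the acoustic part of the solution. The data are \emph{well-prepared} if this part is initially $O(\e)$, and \emph{ill-prepared} if it is only bounded.

\subsection{Historical remarks}

For classical solutions of fluid equations, the incompressible limit goes back to Klainerman and Majda \cite{KM}. Ill-prepared data were treated by Ukai \cite{Ukai} and Schochet \cite{Sch}. Desjardins and Grenier \cite{DG} brought Strichartz estimates into the viscous problem. Danchin \cite{Dan} and Fujii \cite{Fu} proved that large solutions of the compressible Navier--Stokes equations are global at small Mach number whenever the limit flow is global. Their rates, at or near critical regularity, are at best $\e^{1/2}$. For the Euler equations on bounded time intervals, Cheng \cite{Ch1,Ch2} showed by time averaging that $\PP u$ converges at the rate $\e$ for general data and $\e^2$ for well-prepared data. For liquid crystal models without inertia, see \cite{DHWZ,WY,BCWY}.

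For the inertial systems \eqref{isys} and \eqref{csys}, local solutions and small global solutions were constructed by Jiang and Luo \cite{JL} and by Jiang, Luo and Tang \cite{JLT}. Simplified models with $\la_1=0$ are studied in \cite{CW,HJLZ}.

The closest work to ours is \cite{GJLLT}, and we know of no later improvement of it. It gives global bounds, uniform in $\e$, for data that are small in $H^s$. It justifies the limit when, in addition, $\|(\na\phi_0,\dv u_0)\|_{H^{s-2}}\lesssim\e$. The $L^2$ rate obtained there is at best $\e$, with a constant that grows exponentially in time.

\subsection{Notations and main results}

We fix an integer $s>\frac n2+1$, that is, $s\ge3$. We write $\|\cdot\|$ and $\lt\cdot,\cdot\rt$ for the norm and inner product of $L^2(\R^n)$, and $\|\cdot\|_\ell$ for the $L^\ell$ norm. Constants may always depend on $s$ and on the material coefficients, but never on $\e$ or on the length of the time interval. Put
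\begin{gather*}
w=\dot d,\qquad F=\na d,\qquad z=\PP u,\qquad q=\QQ u,\\
U=(\phi,u,w,F),\qquad Z=(z,w,F),\qquad X=(\na u,w),\qquad
D=\|X\|_{H^s}^2+\|\na(\phi,F)\|_{H^{s-1}}^2.
\end{gather*}
For \eqref{isys} we have $\bar Z=(\bar u,\bar w,\bar F)$ and $\bar U=(0,\bar Z)$.

Initial data are \emph{admissible} if $U_0\in H^s$, $|d_0|=1$ and $w_0\cdot d_0=0$. For \eqref{isys} we also require $\dv\bar u_0=0$. A \emph{solution} on $[0,T)$ satisfies $\rho>0$, $|d|=1$, $U\in C([0,T);H^s)$ and $\na u\in L^2_{\rm loc}([0,T);H^s)$. Finally, set
\[
\delta=\|Z_0-\bar Z_0\|+\|d_0-\bar d_0\|,\qquad
\fa=\|(\phi_0,\QQ u_0)\|_{H^1},\qquad
r_\e=\begin{cases}\e,&n=3,\\ \e|\log\e|^{1/2},&n=2.\end{cases}
\]

\begin{thm}\label{T1}
For every $M\ge1$ there are $\e_0,C>0$ with the following property. Let $0<T\le\infty$, and let \eqref{isys} have a solution on $[0,T)$ with
\begin{equation}\label{hyp}
\sup_{0\le t<T}\|\bar Z(t)\|_{H^s}\le M.
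\end{equation}
For all admissible data with $\|U_0\|_{H^s}\le M$ and $\e+\delta\le\e_0$, the system \eqref{csys} has a unique solution on $[0,T)$, and
\[
\sup_{0\le t<T}\|U(t)\|_{H^s}^2+\int_0^TD\,\mathrm dt\le C.
\]
Conversely, suppose that for a sequence $\e\to0$ there are solutions of \eqref{csys} on $[0,T)$ with $\sup_t\|U\|_{H^s}\le M$, and that $\delta\to0$ for some admissible $(\bar u_0,\bar w_0,\bar d_0)$. Then \eqref{isys} has a solution on $[0,T)$ with these data, and \eqref{hyp} holds.
\end{thm}

\begin{thm}\label{T2}
The solution given by Theorem \ref{T1} satisfies, for all $t\in[0,T)$,
\begin{align}
\|Z(t)-\bar Z(t)\|+(1+t)^{-1/2}\|d(t)-\bar d(t)\|&\le C\big(\delta+r_\e(\e+\fa)\big),\label{rate}\\
\|U(t)-\bar U(t)\|+(1+t)^{-1/2}\|d(t)-\bar d(t)\|&\le C\big(\delta+\e+\|(\phi_0,\QQ u_0)\|\big),\label{rate2}
\end{align}
where $C=C(M)$. Moreover, if $2<m<\infty$, $2<\ell\le\infty$ and $\frac2m+\frac{n-1}\ell\le\frac{n-1}2$, then
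\begin{equation}\label{rate3}
\|(\phi,\QQ u)\|_{L^m(0,T;L^\ell)}\le C(M,m,\ell)\,\e^{1/m}.
\end{equation}
\end{thm}

The rate \eqref{rate} cannot be improved at any level of preparation.

\begin{thm}\label{T3}
Let a solution of \eqref{isys} satisfy \eqref{hyp}, with $\bar Z_0\ne0$. There are $C_0,c_0,t_0>0$ and functions $\Phi_\e$, bounded in $H^s$ and independent of $\e$ if $n=3$, such that the following holds. Choose any $\nu_\e\in[C_0\e,1]$ and take the data $(\nu_\e\Phi_\e,\bar u_0,\bar w_0,\bar d_0)$, so that $\delta=0$ and $\fa\lesssim\nu_\e$. Then
\[
\liminf_{\e\to0}\frac{\|Z(t)-\bar Z(t)\|}{r_\e\nu_\e}\ge c_0\qquad\text{for every }t\in(0,t_0].
\]
This holds separately for each of $z-\bar u$, $w-\bar w$ and $F-\bar F$, provided the corresponding component of $\bar Z_0$ is nonzero.
\end{thm}

The hypothesis \eqref{hyp} can be verified for a class of data with arbitrarily large energy.

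\begin{cor}\label{C1}
For every $M_0$ there is $\eta>0$ such that admissible data with $\|\bar Z_0\|\le M_0$ and $\|\na\bar Z_0\|_{H^{s-1}}\le\eta$ generate a solution of \eqref{isys} satisfying \eqref{hyp} with $T=\infty$ and $M=M(M_0)$. For such data, Theorems \ref{T1} and \ref{T2} apply globally in time, with an acoustic part of any size.
\end{cor}

\begin{rem}
Estimate \eqref{rate2} gives the rate of \cite[Theorem 1.3]{GJLLT} for large data and without the exponential factor in time. Estimate \eqref{rate} shows that $Z$ converges faster. For $n=3$ and $\delta=0$, the rate is $\e$ for ill-prepared data and $\e^2$ for well-prepared data. By interpolation, $Z-\bar Z\to0$ in $L^\infty(0,T;H^{s'})$ for every $s'<s$ as $\e+\delta\to0$.
\end{rem}

\begin{rem}
Let $n=2$ and restore the inertial constant $\chi\le1$, which multiplies $\rho\ddot d$ and $\rho|\dot d|^2$. The functions $(\rho,\sqrt\chi\,u,d)(\chi t,\sqrt\chi\,x)$ solve \eqref{csys} with Mach number $\e/\sqrt\chi$. This scaling does not increase $\|\bar Z_0\|$, and it multiplies $\|\na\bar Z_0\|_{H^{s-1}}$ by at most $\sqrt\chi$. By Corollary \ref{C1}, \emph{every} admissible datum in the plane therefore has a global solution once $\chi$, and then $\e$, is small enough.
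\end{rem}

\begin{rem}
We do not prove that \eqref{hyp} holds with $T=\infty$ for all data. That is the large-data regularity problem for \eqref{isys}, and the converse in Theorem \ref{T1} shows that it cannot be bypassed. We also use the damping $\la_1<0$ throughout.
\end{rem}

\subsection{Sketch of proofs}

\begin{enumerate}
\item One linear estimate, Lemma \ref{Llin}, serves for space derivatives, time derivatives and differences of solutions. It combines the cancellation of the singular terms used in \cite{KM,GJLLT} with cross terms in the manner of \cite{MN,Ka,JLT}. It controls the $H^s$ norm by the time integral of a weaker quantity.

\item A Liouville theorem for harmonic maps shows that a bounded solution of \eqref{isys} has finite total dissipation and decays. The decay is needed because the viscosity depends on $d$, whereas the energy controls only $\na d$.

\item Up to a small error, $\QQ u$ is the time derivative of a displacement of size $r_\e(\e+\fa)$. The idea of exploiting this is due to Schochet \cite{Sch} and Cheng \cite{Ch1,Ch2}. Here $\QQ u$ also drives the director, and through it the Leslie stress. We remove both effects with an additional corrector, which solves a damped ordinary differential equation.

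\item As in \cite{Dan,Fu}, a continuity argument joins the error estimate and the dispersion of the acoustic part to the $H^s$ bound. The lower bounds come from an acoustic wave that translates the fluid near the origin and then leaves.
\end{enumerate}

\subsection{Organization of the paper}

Section \ref{S2} contains the energy and dispersive estimates. In Section \ref{S3} we derive the rates under an a priori bound. This bound is established in Section \ref{S4}, which completes the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S5}.

\section{Uniform energy bounds}\label{S2}

\subsection{Preliminaries}

We use the following local theory.

\begin{lem}[{\cite[Theorem 1.1]{JLT}, \cite[Theorem 1.1]{JL}}]\label{Lloc}
For fixed $\e>0$ and admissible data with $\frac12\le\rho_0\le\frac32$, the system \eqref{csys} has a unique solution on an interval whose length is bounded below in terms of $\e$ and $\|U_0\|_{H^s}$. The same is true of \eqref{isys}, with a lower bound in terms of $\|\bar Z_0\|_{H^s}$.
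\end{lem}

The statement in \cite{JLT} is written with the potential energy $\int\rho^\gamma$. For $\rho-1\in H^s$ it is read with the relative potential energy, as in \cite[Theorem 1.2]{JLT} and \cite{GJLLT}. Continuity in time, and the energy inequalities below in integrated form, follow by the usual Friedrichs mollification.

We next isolate the structure of the Leslie terms. Let $\mathsf m$ be a matrix with symmetric and skew parts $\A$ and $\B$, and let $b\in\R^n$. Define $S_d(\mathsf m,b)$ as $\Sigma_1+\Sigma_3$ in \eqref{stress}, with $\mathrm N=b-(d\cdot b)d+\B d$. Define also
\[
L_d\mathsf m=\la_1\B d+\la_2\big(\A d-(d\cdot\A d)d\big),\qquad G_d(\mathsf m,b)=\la_1b+L_d\mathsf m.
\]
These maps are linear in $(\mathsf m,b)$ and polynomial in $d$. Since $w\cdot d=0$, the system \eqref{csys} reads
\begin{equation}\label{sys}
\dot\phi+\tfrac\rho\e\dv u=0,\qquad
\rho\dot u+\tfrac{p'(\rho)}\e\na\phi=\dv\Sigma,\qquad
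\rho\dot w=\cG-\rho|w|^2d,\qquad \dot d=w,
\end{equation}
with $\Sigma=S_dX+\Sigma_2$ and $\cG=\Delta d+G_dX+|F|^2d$. We treat \eqref{isys} as the case $\e=0$. In that case $\rho=1$, $\phi=0$, the first equation is $\dv u=0$, and the singular term in the second is replaced by a pressure gradient.

For $|d|=1$, the relations \eqref{coef} give
\begin{align*}
S_d(\mathsf m,b):\mathsf m-G_d(\mathsf m,b)\cdot b
={}&\mu_4|\A|^2+\xi(\operatorname{tr}\A)^2+\mu_1(d\cdot\A d)^2-\la_1(d\cdot b)^2\\
&-\la_1\big|\mathrm N+\tfrac{\la_2}{\la_1}\A d\big|^2+\big(\mu_5+\mu_6+\tfrac{\la_2^2}{\la_1}\big)|\A d|^2.
\end{align*}
If $\mathsf m=\na a$, the first two terms integrate to $\frac{\mu_4}2\|\na a\|^2+(\frac{\mu_4}2+\xi)\|\dv a\|^2$. Hence, for every unit vector field $d$,
\begin{equation}\label{coer}
\lt S_d(\na a,b),\na a\rt-\lt G_d(\na a,b),b\rt\ge c\big(\|\na a\|^2+\|b\|^2\big).
\end{equation}

In both dimensions, the Gagliardo--Nirenberg inequalities give
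\begin{equation}\label{GN}
\|f\|_4^2\lesssim\|f\|_{H^1}\|\na f\|,\qquad \|f\|_\infty^2\lesssim\|f\|_{H^2}\|\na^2f\|.
\end{equation}
We also use Moser's inequalities \cite{KM}. For smooth $\Phi$ and $k\ge1$,
\begin{equation}\label{Moser}
\|\na^if\,\na^jg\|\lesssim\|f\|_\infty\|\na^{i+j}g\|+\|g\|_\infty\|\na^{i+j}f\|,\qquad
\|\na^k\Phi(f)\|\le C(\|f\|_\infty)\|\na^kf\|.
\end{equation}

Put $J=(1-\Delta)^{-1}$ and $\cK=|\na|J^{1/2}$, so that $\|\cK g\|=\|\na g\|_{H^{-1}}$. Let $\|\cdot\|_+$ be the norm of $L^2+L^4$, and $\|\cdot\|_*$ that of its dual $L^{4/3}\cap L^2$. Splitting $g$ at frequency $1$ and applying \eqref{GN} to the low frequencies gives the first inequality below. The others are H\"older's inequality.
\begin{equation}\label{plus}
\begin{gathered}
\|g\|_+^2\lesssim\|g\|\,\|\cK g\|,\qquad \|fg\|\lesssim\|f\|_{\Lf}\|g\|_+,\\
\|fg\|_*\lesssim\|f\|_{\Lf}\|g\|,\qquad \|fg\|_*\lesssim\|f\|_{\Lt}\|g\|_+.
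\end{gathered}
\end{equation}

\subsection{A linear estimate}

Let $\rho=1+\e\phi$ and $u$ satisfy the continuity equation, and let $|d|=1$. Consider
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\dot\varphi+\e^{-1}\rho\dv a=f_1+\dv h_1,\\
&\rho\dot a+\e^{-1}p'(\rho)\na\varphi-\dv S_d(\na a,b)=f_2+\dv h_2,\\
&\rho\dot b-\Delta\theta-G_d(\na a,b)=h_3,\\
&\dot\theta-b=h_4+h_5.
\end{aligned}\right.
\end{equation}
For $\e=0$ we take $\varphi=0$ and $\dv u=\dv a=0$, drop the first equation, and allow a pressure gradient in the second. Set
\begin{gather*}
Y=(\varphi,a,b,\na\theta),\qquad \cD=\|\na a\|^2+\|b\|^2+\|\cK\varphi\|^2+\|\cK\na\theta\|^2,\\
f=(f_1,f_2,\na h_5),\qquad \|h\|_\sharp=\|(h_1,h_4)\|_{H^1}+\|(h_2,h_3,h_5)\|,\\
n_1=\|(\phi,u)\|_{\Lf},\qquad n_2=\|\na(\phi,u)\|_{\Lt}.
\end{gather*}
By \eqref{plus}, $\|Y\|_+^2\lesssim\|Y\|\cD^{1/2}$.

\begin{lem}\label{Llin}
There is $c_*>0$ such that, if $0\le\e\le1$ and $\|\rho-1\|_{W^{1,\infty}}\le c_*$, then some functional $\cE\approx\|Y\|^2$ satisfies
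\[
\ddt\cE+c\cD\lesssim(n_1^4+n_2^2)\|Y\|^2+\|h\|_\sharp^2+\|f'\|_*\|Y\|_++\|f''\|\,\|Y\|
\]
for every decomposition $f=f'+f''$. The constants depend only on the material coefficients.
\end{lem}

\begin{proof}
Write $\mathscr R=(n_1^2+n_2)\|Y\|_+^2+n_2^2\|Y\|^2+\|h\|_\sharp^2+\|f'\|_*\|Y\|_++\|f''\|\,\|Y\|$.

\emph{Step 1. Basic energy.} Let $\varpi=p'(\rho)/\rho$ and $\cE_0=\int(\varpi\varphi^2+\rho|a|^2+\rho|b|^2+|\na\theta|^2)$. Test \eqref{lin} with $(\varpi\varphi,a,b,-\Delta\theta)$. The terms $\lt\na\theta,\na b\rt$ cancel, and the singular terms add up to
\[
\e^{-1}\int p'(\rho)\dv(\varphi a)=-\int p''(\rho)\,\varphi\,a\cdot\na\phi.
\]
Since $|\dot\varpi|\lesssim|\na u|$, this term and the transport terms are bounded by a multiple of $\int|\na(\phi,u)||Y|^2\lesssim n_2\|Y\|_+^2$. Since $|\varpi-1|\lesssim|\phi|$,
\[
|\lt\dv h_1,\varpi\varphi\rt|\lesssim\|h_1\|_{H^1}\big(\|\cK\varphi\|+n_1\|Y\|_+\big),\qquad
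|\lt\na h_4,\na\theta\rt|\lesssim\|h_4\|_{H^1}\|\cK\na\theta\|.
\]
Thus \eqref{coer} yields
\begin{equation}\label{e0}
\ddt\cE_0+c\big(\|\na a\|^2+\|b\|^2\big)\lesssim\mathscr R+\|h\|_\sharp\cD^{1/2}.
\end{equation}

\emph{Step 2. Dissipation of $\theta$ and $\varphi$.} Let $I_1=-\lt\rho b,J\Delta\theta\rt$ and $I_2=\e\lt\rho a,J\na\varphi\rt$. Both are $O(\|Y\|^2)$. Using $\rho\dot b=\p_t(\rho b)+\dv(\rho u\otimes b)$, we find
\begin{align*}
\ddt I_1+\|\cK\na\theta\|^2={}&-\lt G_d(\na a,b)+h_3,J\Delta\theta\rt-\lt\rho u\otimes b,\na J\Delta\theta\rt\\
&-\lt J\Delta(\rho b),b+h_4+h_5-u\cdot\na\theta\rt.
\end{align*}
Here $\|J\Delta\theta\|_{H^1}\lesssim\|\cK\na\theta\|$, $\|J\Delta(\rho b)\|\lesssim\|b\|$ and $\||u||Y|\|\lesssim n_1\|Y\|_+$.

Similarly, with $\psi=J\dv(\rho a)$,
\begin{align*}
\ddt I_2+\lt p'(\rho)\na\varphi,J\na\varphi\rt={}&\e\lt\rho u\otimes a-S_d(\na a,b)-h_2,\na J\na\varphi\rt+\e\lt f_2,J\na\varphi\rt\\
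&+\lt\psi,\rho\dv a+\e u\cdot\na\varphi-\e f_1-\e\dv h_1\rt.
\end{align*}
The second term on the left is at least $(1-Cc_*)\|\cK\varphi\|^2$, because
\[
\|(p'(\rho)-1)\na\varphi\|_{H^{-1}}\lesssim c_*\|\cK\varphi\|,\qquad \|J\na\varphi\|_{H^1}\lesssim\|\cK\varphi\|.
\]
Also $\|\psi\|_{H^1}\lesssim\|\na a\|+n_1\|Y\|_+$. An integration by parts gives
\[
|\lt\psi,u\cdot\na\varphi\rt|\lesssim\|\psi\|_{H^1}\big(n_1\|Y\|_++n_2\|Y\|\big).
\]
The terms with $f_1$ and $f_2$ are $O(\mathscr R)$, since $J\na$ is bounded on $L^2$ and on $L^4$. Therefore
\begin{equation}\label{cross}
\ddt(I_1+I_2)+\tfrac12\big(\|\cK\na\theta\|^2+\|\cK\varphi\|^2\big)\lesssim\|\na a\|^2+\|b\|^2+\mathscr R.
\end{equation}

\emph{Step 3. Conclusion.} Add a small multiple of \eqref{cross} to \eqref{e0}. Then use $\|Y\|_+^2\lesssim\|Y\|\cD^{1/2}$ and Young's inequality.
\end{proof}

\subsection{A priori estimates for the system \eqref{sys}}

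Define
\begin{gather*}
E_1=\|\na U\|_{H^{s-1}}^2,\qquad D_1=\|\na X\|_{H^{s-1}}^2+\|\na^2(\phi,F)\|_{H^{s-2}}^2,\\
N_1=\|U\|_{\Lf},\qquad N_2=\|w\|+\|\na U\|_{\Lt},\qquad \cN=N_1^4+N_2^2+\e D.
\end{gather*}
Note that $E_1\lesssim D\approx D_1+\|w\|^2+\|\na U\|^2$ and $\|X\|_{\Lt}\lesssim N_2$.

\begin{prop}\label{Pap}
Let $U$ solve \eqref{sys} on $I=[0,T']$, with $\|U_0\|\le M$ and $\|U\|_{H^s}^2\le K$. If $\e\ge0$ is small in terms of $K$, then
\begin{equation}\label{basic}
\sup_I\|U\|^2+\int_I\|X\|^2\,\mathrm dt\le CM^2,
\end{equation}
and some functional $\cE_1\approx E_1$ satisfies
\begin{equation}\label{high}
\ddt\cE_1+cD_1\le C_M\,\cN\,\cE_1.
\end{equation}
None of the constants depends on $K$.
\end{prop}

\begin{proof}
For small $\e$ we have $\|\rho-1\|_{W^{1,\infty}}\le c_*$. The potential energy density
\[
\Pi=\frac{p(\rho)-p(1)-\e\phi}{(\gamma-1)\e^2}
\]
is then comparable to $\phi^2$. Test \eqref{sys} with $u$ and $w$, and use $w\cdot d=0$ and $\lt\dv\Sigma_2,u\rt=-\lt\Delta d,u\cdot\na d\rt$. This gives the energy law
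\[
\tfrac12\ddt\int\big(2\Pi+\rho|u|^2+\rho|w|^2+|F|^2\big)+\lt S_dX,\na u\rt-\lt G_dX,w\rt=0,
\]
and \eqref{basic} follows from \eqref{coer}.

Let $1\le k=|\alpha|\le s$. Divide the second and third equations of \eqref{sys} by $\rho$ and apply $\pa$ to the system. Then $\pa(\phi,u,w,d)$ solves \eqref{lin} with $h_1=h_4=0$ and
\begin{equation}\label{comm}
\begin{aligned}
f_1&=-[\pa,u\cdot\na]\phi-[\pa,\phi]\dv u,\\
f_2&=-\rho[\pa,u\cdot\na]u-\e^{-1}\rho\big[\pa,\tfrac{p'(\rho)}\rho\big]\na\phi+\rho[\pa,\rho^{-1}]\dv\Sigma,\\
h_2&=[\pa,S_d]X+\pa\Sigma_2,\qquad h_5=-[\pa,u\cdot\na]d,\\
h_3&=-\rho[\pa,u\cdot\na]w+[\pa,G_d]X+\pa(|F|^2d)-\rho\pa(|w|^2d)+\rho[\pa,\rho^{-1}]\cG.
\end{aligned}
\end{equation}
Put $\Theta=(E_1D_1)^{1/4}$. By \eqref{GN} and \eqref{plus},
\[
\|\na U\|_++\|\na U\|_{\Lf}+\|\na^jU\|+\|\na^{j-1}X\|\lesssim\Theta\qquad(2\le j\le s).
\]
Let $\|f\|_{(k)}$ mean $\|f\|_*$ if $k=1$ and $\|f\|$ if $k\ge2$. We claim that
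\begin{equation}\label{claim}
\|f\|_{(k)}\lesssim\cN^{1/2}\Theta+\cN^{1/4}D_1^{1/2},\qquad
\|h\|_\sharp\lesssim\cN^{1/4}\Theta+\cN^{1/2}E_1^{1/2}.
\end{equation}

\emph{Step 1. The commutators with $\rho^{-1}$.} By \eqref{GN} and \eqref{Moser}, $\|\Sigma\|_{H^s}+\|\cG\|_{H^{s-1}}\le C_KD^{1/2}$. Hence
\[
\|[\pa,\rho^{-1}]\dv\Sigma\|_{(k)}\le\e C_KD^{1/2}\Theta,\qquad
\|[\pa,\rho^{-1}]\cG\|\le\e C_KD^{1/2}E_1^{1/2}.
\]
These bounds agree with \eqref{claim} once $\e^{1/2}C_K\le1$. We omit these two terms from now on. In the remaining formally singular term of $f_2$, differentiating $p'(\rho)/\rho$ produces a factor $\e$.

\emph{Step 2. The case $k\ge2$.} By \eqref{Moser}, which gives in particular $\|\na^k\Phi(d)\|\lesssim\|\na^{k-1}F\|$,
\begin{align*}
\|f\|&\lesssim\|\na U\|_\infty\|\na^kU\|+\|F\|_\infty\|\na^{k+1}u\|\lesssim N_2\Theta+N_1D_1^{1/2},\\
\|h\|_\sharp&\lesssim N_1\big(\|\na^{k-1}X\|+\|\na^kU\|\big)+N_2\|\na^kU\|+(N_2+N_1^2)\|\na^{k-1}F\|\\
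&\lesssim N_1\Theta+(N_2+N_1^2)E_1^{1/2}.
\end{align*}

\emph{Step 3. The case $k=1$.} Now
\[
|f|\lesssim|\na U|^2+|F||\na^2u|,\qquad
|h_2|+|h_3|+|h_5|\lesssim|U||\na U|+|\na U|^2+|F||w|+|U|^3.
\]
By \eqref{plus}, $\|f\|_*\lesssim N_2\Theta+N_1D_1^{1/2}$. The first two terms in the bound for $h$ have $L^2$ norm $\lesssim N_1\Theta+N_2E_1^{1/2}$. For the last two, if $n=3$,
\[
\||F||w|\|\le\|F\|_6\|w\|_3\lesssim N_2E_1^{1/2},\qquad \|U\|_6^3\lesssim N_1^2E_1^{1/2}.
\]
If $n=2$, then by \eqref{basic}
\[
\||F||w|\|^2\lesssim\|F\|\|\na F\|\|w\|\|\na w\|\lesssim MN_2\Theta^2,\qquad
\|U\|_6^3\lesssim\|U\|\|\na U\|^2\lesssim MN_2E_1^{1/2}.
\]
This proves \eqref{claim}.

Apply Lemma \ref{Llin} with $f=f'$ for $k=1$ and $f=f''$ for $k\ge2$, and sum over $\alpha$. The dissipation terms add up to a quantity comparable to $D_1$. The right side is at most
\[
C_M\big(\cN E_1+(\cN E_1)^{1/2}D_1^{1/2}+(\cN E_1)^{1/4}D_1^{3/4}\big),
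\]
and Young's inequality gives \eqref{high}.
\end{proof}

\subsection{Decay of bounded incompressible solutions}

Let $\tau(d)=\Delta d+|\na d|^2d$. The next lemma is a quantitative form of the classical fact that finite-energy harmonic maps $\R^n\to\mathbb S^{n-1}$ are constant for $n=2,3$.

\begin{lem}\label{Lrig}
If $|d|=1$ and $\|\na d\|_{H^3}\le M$, then $\|\na^2d\|\le C_M\|\tau(d)\|$.
\end{lem}

\begin{proof}
We have $\|\na^2d\|=\|\Delta d\|\le\|\tau(d)\|+\|\na d\|_4^2$. If $n=2$, write $d=(\cos\vartheta,\sin\vartheta)$. Then $|\tau(d)|=|\Delta\vartheta|$ and $\|\na d\|_4^2=\|\na\vartheta\|_4^2\lesssim M\|\Delta\vartheta\|$.

Let $n=3$ and suppose the claim fails. Then there are maps $d_k$ with $\|\tau(d_k)\|<k^{-1}\|\na^2d_k\|$, so $\tau(d_k)\to0$ in $L^2$. Translate $d_k$ so that $|\na d_k(0)|\ge\frac12\|\na d_k\|_\infty$. A subsequence converges in $C^2_{\rm loc}$ to a map $d$ with $\na d\in L^2$ and $\tau(d)=0$. This map satisfies
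\[
\dv\big(\na d\odot\na d-\tfrac12|\na d|^2\mathrm I\big)=0.
\]
Test this with $x\,\eta(x/R)$, where $\eta$ is a cutoff function, and let $R\to\infty$. We get $\int|\na d|^2=0$. Thus $\|\na d_k\|_\infty\to0$, and hence $\|\na d_k\|_3\to0$, along the subsequence. But
\[
\|\na^2d_k\|\le\|\tau(d_k)\|+C\|\na d_k\|_3\|\na^2d_k\|,
\]
which is a contradiction for large $k$.
\end{proof}

\begin{prop}\label{Pdec}
Under \eqref{hyp}, and with $\Xi=|\bar X|+|\bar F|^2$,
\[
\int_0^T\Big(\bar D+\bar\cN+(1+t)\bar D_1+(1+t)^{1/2}\|\Xi\|_4^2\Big)\mathrm dt\le C_M.
\]
\end{prop}

\begin{proof}
We drop the bars and integrate over a compact interval $[0,T']$. By \eqref{GN} and interpolation, for each $\eta>0$,
\[
\cN\le\eta D_1+C_{M,\eta}\big(\|X\|^2+\|\na F\|^2\big).
\]
Since $\cE_1\le C_M$, the estimates \eqref{high} and \eqref{basic} give
\begin{equation}\label{d1}
\int D_1\le C_M+C_M\int\|\na F\|^2.
\end{equation}
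Next, test $\tau(d)=\dot w+|w|^2d-G_dX$ with $\Delta d$. We have $\tau(d)\cdot\Delta d=|\tau(d)|^2$ and
\[
\lt\p_tw,\Delta d\rt=\ddt\lt w,\Delta d\rt+\lt\na w,\na(w-u\cdot\na d)\rt.
\]
With $\sigma=\|X\|+\|\na w\|$, this gives
\[
\|\tau(d)\|^2\le\ddt\lt w,\Delta d\rt+C_M\,\sigma\big(\sigma+\|\na F\|\big).
\]
Lemma \ref{Lrig}, \eqref{basic} and $\|\na w\|^2\le\|w\|D_1^{1/2}$ now imply
\[
\int\|\na F\|^2\le C_{M,\eta}+\eta\int D_1.
\]
Together with \eqref{d1}, this bounds $\int(D+\cN)$.

Multiply \eqref{high} by $1+t$ and use $\cE_1\lesssim D$. Gr\"onwall's inequality then bounds $\int(1+t)D_1$. Finally, by \eqref{GN},
\[
\|\Xi\|_4^2\lesssim\|X\|_4^2+\|F\|_4^2\|F\|_\infty^2\le C_MD^{1/2}D_1^{1/2},
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Dispersion of the acoustic part}

For the rest of this section and in Section \ref{S3}, let $U$ solve \eqref{csys} on $I=[0,T']$, and assume
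\begin{equation}\label{HK}
\sup_I\|U\|_{H^s}^2+\int_ID\,\mathrm dt\le K,\qquad\text{with $\e>0$ small in terms of $K$.}
\end{equation}
Implicit constants may now depend on $K$ and $M$, and time norms are taken over $I$. Let $\Delta_j$ be the homogeneous Littlewood--Paley projections, and let $\lo=\sum_{2^j\le\e^7}\Delta_j$.

The pair $V=(\phi,\QQ(\rho u))$ solves
\begin{equation}\label{ac}
\p_t\phi+\e^{-1}\dv\QQ(\rho u)=0,\qquad \p_t\QQ(\rho u)+\e^{-1}\na\phi=\QQ\dv\cH,
\end{equation}
where $\cH=\Sigma-\rho u\otimes u-\e^{-2}\big(p(\rho)-p(1)-\e\phi\big)\mathrm I$. By \eqref{GN} and \eqref{Moser}, both $\cH$ and $\phi u$ are bounded in $L^2H^s\cap L^\infty H^2$.

\begin{lem}\label{Lac}
Under \eqref{HK}, the bound \eqref{rate3} holds on $I$ with a constant depending on $K$. Moreover,
\[
\|(\phi,q)\|_{L^2W^{1,\infty}}\lesssim\e^{1/4},\qquad \|\lo V\|_{L^2W^{1,\infty}}\lesssim\e^2.
\]
\end{lem}

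\begin{proof}
Let $\la=2^j$ and $V_j=\Delta_jV$. For $(m,\ell)$ as in \eqref{rate3}, the frequency-localized Strichartz estimate \cite{KT} is
\[
\|e^{\pm it|\na|/\e}\Delta_jg\|_{L^m(\R;L^\ell)}\lesssim\e^{1/m}\la^\sigma\|\Delta_jg\|,\qquad
\sigma=\tfrac n2-\tfrac n\ell-\tfrac1m\in\big(0,\tfrac32\big).
\]
Divide $I$ into intervals $I'$ of length $\la^{-2}$, the last of which may be shorter. Duhamel's formula, started at the best time in $I'$, gives
\[
\|V_j\|_{L^m(I';L^\ell)}\lesssim\e^{1/m}\la^\sigma k_{j,I'},\qquad
k_{j,I'}=\inf_{I'}\|V_j\|+\|\Delta_j\cH\|_{L^2(I';L^2)}.
\]
On every interval of full length, $\inf_{I'}\|V_j\|\le\la\|V_j\|_{L^2(I';L^2)}$. Therefore
\[
\Big(\sum_{I'}k_{j,I'}^2\Big)^{1/2}\lesssim\|V_j\|_{L^\infty L^2}+\|\na V_j\|_{L^2L^2}+\|\Delta_j\cH\|_{L^2L^2}\lesssim(1+\la)^{-2}.
\]
Since $m>2$, we get $\|V_j\|_{L^mL^\ell}\lesssim\e^{1/m}\la^\sigma(1+\la)^{-2}$, which is summable in $j$.

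Taking $(m,\ell)=(4,\infty)$ and using H\"older's inequality on each $I'$, we also get
\[
\|V_j\|_{L^2L^\infty}\lesssim\e^{1/4}\la^{\frac n2-\frac34}(1+\la)^{-2}.
\]
This remains summable after multiplication by $1+\la$, and the sum over $\la\le\e^7$ is $O(\e^2)$. To pass from $V$ to $(\phi,q)$, use $q=\QQ(\rho u)-\e\QQ(\phi u)$.
\end{proof}

\section{Convergence rates under the a priori bound}\label{S3}

In this section we assume \eqref{hyp} and \eqref{HK}, with $T'<T$.

\subsection{Stability}

We use the spaces
\[
\cY^k=L^2H^k,\qquad \cX^k=\{g\in L^\infty H^k:\na g\in\cY^k\},\qquad \cZ=L^{4/3}(I;L^{4/3}\cap L^2).
\]
By \eqref{GN}, $\cX^1\subset L^4L^4$ and $\cX^2\subset L^4L^\infty$. H\"older's inequality and the Leibniz rule then give
\begin{equation}\label{prod}
\cX^2\cdot\cX^k+\cX^2\cdot\cY^k\subset\cY^k\quad(k=1,2),\qquad
\cX^1\cdot\cY^1+\cX^2\cdot\cY^0\subset\cY^0\cap\cZ.
\end{equation}
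By \eqref{HK} and \eqref{sys}, the following quantities have norm $O(1)$:
\begin{equation}\label{list}
\begin{gathered}
U\in\cX^2,\qquad \na U\in\cX^1,\qquad \na U,\ \Sigma\in L^\infty H^2,\\
X,\ \na U,\ \dv\Sigma,\ \cG,\ \p_tz,\ \p_tw,\ \p_td\in\cY^2.
\end{gathered}
\end{equation}
For $\p_tz$ we used that $\PP$ annihilates the gradient $\e^{-1}\rho^{-1}p'(\rho)\na\phi$. By Proposition \ref{Pdec}, the barred quantities obey the same bounds. Multiplication by a smooth function of $d$ or $\bar d$ is bounded on $\cX^1$ and on $\cY^k$ for $k\le2$.

A right side of \eqref{lin} with $h_5=0$ is called a \emph{residual of size $\omega$} if
\[
\|(f_1,f_2)\|_{\cZ+L^1L^2}+\|(h_1,h_4)\|_{\cY^1}+\|(h_2,h_3)\|_{\cY^0}\lesssim\omega.
\]
Put $\Lambda=|\na U|+|\na\bar U|+|\dv\Sigma|+|\cG|$.

\begin{lem}\label{Lst}
Let $(\varphi,a,b,\theta)$ solve \eqref{lin}, with coefficients $(\e,\phi,u,d)$ or $(0,0,z,d)$. Suppose that, apart from a residual of size $\omega>0$, we have $h_1=h_4=0$, $h_5=-a\cdot\na d^*$ with $d^*\in\{d,\bar d\}$, and
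\[
|f_1|+|f_2|\lesssim\Lambda|Y|,\qquad |h_2|+|h_3|\lesssim\big(|U|+|\bar U|+\Lambda\big)|Y|+\Xi|\theta|.
\]
Then
\[
\sup_I\Big(\|Y\|^2+\frac{\|\theta\|^2}{1+t}\Big)+\int_I\big(\cD+\|\p_t\theta\|^2\big)\mathrm dt\lesssim\|Y(0)\|^2+\|\theta(0)\|^2+\omega^2.
\]
\end{lem}

\begin{proof}
Let $g=D+\bar D+(1+t)^{1/2}\|\Xi\|_4^2$, so that $\int_Ig\lesssim1$. We have
\[
\|(U,\bar U,z)\|_{\Lf}^4+\|(\Lambda,\na z)\|_{\Lt}^2\lesssim g.
\]
Let $\cL=\cE+\eta(1+t)^{-1}\|\theta\|^2$, where $\eta>0$ is small. By \eqref{GN},
\[
\|\Xi\theta\|^2\lesssim\|\Xi\|_4^2\|\theta\|_{H^1}\|\na\theta\|\le C_\eta\,g\cL.
\]
Also $|\na h_5|\lesssim\Lambda|Y|+|\na d^*||\na a|$. By \eqref{plus}, the non-residual terms therefore satisfy
\[
\|f\|_*\lesssim g^{1/2}\|Y\|_++g^{1/4}\cD^{1/2},\qquad
\|h\|_\sharp\lesssim g^{1/4}\|Y\|_++C_\eta(g\cL)^{1/2}.
\]
Next, by the Cauchy--Schwarz inequality and the last equation of \eqref{lin},
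\[
\ddt\frac{\|\theta\|^2}{1+t}\le\|\p_t\theta\|^2\lesssim\cD+g\|Y\|^2+\|h_4\|^2.
\]

Denote the residual by $f'+f''$ and $h^{\rm r}$, where $\|f'\|_\cZ+\|f''\|_{L^1L^2}\lesssim\omega$. Fix $\eta$ small. Lemma \ref{Llin} and Young's inequality give
\[
\ddt\cL+c\big(\cD+\|\p_t\theta\|^2\big)\lesssim g\cL+\|h^{\rm r}\|_\sharp^2+\|f'\|_*^{4/3}\cL^{1/3}+\|f''\|\cL^{1/2}.
\]
The right side is at most
\[
\Big(g+\omega^{-2}\|h^{\rm r}\|_\sharp^2+\omega^{-4/3}\|f'\|_*^{4/3}+\omega^{-1}\|f''\|\Big)(\cL+\omega^2).
\]
The first factor has integral $O(1)$, so Gr\"onwall's inequality applies.
\end{proof}

When we subtract \eqref{isys}, the nonlinear terms are handled by the pointwise bound
\begin{equation}\label{diff}
\begin{aligned}
&|(S_d-S_{\bar d})\bar X|+|(G_d-G_{\bar d})\bar X|+|\Sigma_2-\bar\Sigma_2|+\big||F|^2d-|\bar F|^2\bar d\big|+\big||w|^2d-|\bar w|^2\bar d\big|\\
&\qquad\lesssim\big(|U|+|\bar U|\big)\big(|w-\bar w|+|F-\bar F|\big)+\Xi\,|d-\bar d|.
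\end{aligned}
\end{equation}

\subsection{The size of the acoustic part}

\begin{prop}\label{Pwp}
We have
\begin{gather}
\sup_I\Big(\|U-\bar U\|+\frac{\|d-\bar d\|}{(1+t)^{1/2}}\Big)+\|X-\bar X\|_{\cY^0}\lesssim\e+\delta+\|(\phi_0,\QQ u_0)\|,\label{wp1}\\
\|\phi\|_{\cX^1}\lesssim\e+\delta+\fa.\label{wp2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1. The limit pressure.} We have $\bar\pi=\Delta^{-1}\dv\dv\bar\cH$, where $\bar\cH=\bar\Sigma-\bar u\otimes\bar u$. Thus $\bar\pi$ is bounded in $L^\infty L^2\cap\cY^1$. We claim that $\p_t\bar\pi$ is bounded in
\[
\cW=\cZ+L^1L^2+\dv\cY^1.
\]
This space is preserved by Riesz transforms and by convolution in time with $e^{\la_1t}\mathbf 1_{t>0}$. It is also preserved by multiplication by any smooth $\Phi=\Phi(\bar d)$, since $\Phi\dv h=\dv(\Phi h)-\na\Phi\cdot h$.

By \eqref{prod} and \eqref{list}, $\cW$ contains
\[
\p_t(\Phi\,\p_j\bar u)=\p_j(\Phi\,\p_t\bar u)-\p_j\Phi\,\p_t\bar u+\p_t\Phi\,\p_j\bar u.
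\]
It also contains $\p_t(\Phi\,\bar U\otimes\bar U)$, $\p_t\Delta\bar d=\dv\p_t\bar F$ and $\p_t(\bar u\cdot\na\bar w)=\dv\p_t(\bar u\otimes\bar w)$. Differentiating the equation for $\bar w$ therefore shows that $(\p_t-\la_1)\p_t\bar w\in\cW$. Since $e^{\la_1t}\p_t\bar w(0)\in L^1L^2$, we obtain $\p_t\bar w\in\cW$, and then $\p_t(\Phi\bar w)\in\cW$. All terms of $\p_t\bar\cH$ have now been covered, and the claim follows.

\emph{Step 2. Proof of \eqref{wp1}.} The functions $(\varphi,a,b,\theta)=(\phi-\e\bar\pi,u-\bar u,w-\bar w,d-\bar d)$ satisfy
\begin{align*}
\dot\varphi+\tfrac\rho\e\dv a&=-\e(\p_t\bar\pi+u\cdot\na\bar\pi),\\
\rho\dot a+\tfrac{p'(\rho)}\e\na\varphi&=\dv(\Sigma-\bar\Sigma)-\rho\,a\cdot\na\bar u+\big\{(1-\rho)\dv\bar\Sigma+(\rho-p'(\rho))\na\bar\pi\big\},\\
\rho\dot b&=\cG-\bar\cG-\rho\big(|w|^2d-|\bar w|^2\bar d\big)-\rho\,a\cdot\na\bar w+\big\{(1-\rho)\bar\cG\big\},\\
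\dot\theta&=b-a\cdot\na\bar d.
\end{align*}
By Step 1 and \eqref{prod}, the first right side and the terms in braces form a residual of size $\e$. In view of \eqref{diff}, Lemma \ref{Lst} applies. It gives \eqref{wp1}, and the same bound for $\|\cK\phi\|_{\cY^0}$.

\emph{Step 3. Proof of \eqref{wp2}.} The functions $\p_t(\phi,u,w,d)$ solve \eqref{lin} with the right sides \eqref{comm}, where $\pa$ is replaced by $\p_t$. Thus $h_5=-a\cdot\na d$ and
\[
|f_1|+|f_2|\lesssim\Lambda|Y|,\qquad |h_2|+|h_3|\lesssim(|U|+\Lambda)|Y|+|\p_td|\big(|X|+|U|^2\big).
\]
The last term is a residual of size $1$. From \eqref{sys} at $t=0$ we have $\|Y(0)\|+\|\theta(0)\|\lesssim1+\fa/\e$. Hence Lemma \ref{Lst} gives $\|\p_tu\|_{\cX^0}\lesssim1+\fa/\e$. Now
\[
\na\phi=\frac{\e\rho}{p'(\rho)}\big(\rho^{-1}\dv\Sigma-u\cdot\na u-\p_tu\big).
\]
Smooth functions of $\rho$ are multipliers of $\cX^0$, because $\na\rho\in L^2L^\infty$. So $\|\na\phi\|_{\cX^0}\lesssim\e+\fa$. Together with Step 2 and $\|\na\phi\|\lesssim\|\cK\phi\|+\|\na^2\phi\|$, this proves \eqref{wp2}.
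\end{proof}

\subsection{Removing the acoustic oscillation}

\begin{prop}\label{Pnf}
We have
\[
\sup_I\Big(\|Z-\bar Z\|+\frac{\|d-\bar d\|}{(1+t)^{1/2}}\Big)+\|\cK(Z-\bar Z)\|_{\cY^0}\lesssim\delta+r_\e(\e+\fa).
\]
\end{prop}

\begin{proof}
Put $\omega=r_\e(\e+\delta+\fa)$.

\emph{Step 1. The acoustic displacement.} Define
\begin{equation}\label{zeta}
\zeta=-\e(1-\lo)\na\Delta^{-1}\phi,\qquad H=-\e\na^2\Delta^{-1}\phi.
\end{equation}
By \eqref{ac}, we have $q=\p_t\zeta+q'$ and $\p_tH=\na q+H'$, where
\[
q'=\lo\QQ(\rho u)-\e\QQ(\phi u),\qquad H'=\e\na\QQ(\phi u).
\]
By Lemma \ref{Lac}, \eqref{wp2} and \eqref{prod}, the first term of $q'$ is $O(\omega)$ in $L^2W^{1,\infty}$ and the second is $O(\omega)$ in $\cY^1$. Also $H'$ is $O(\omega)$ in $\cY^0$. The Cauchy--Schwarz inequality in the frequency variable $k$ gives
\begin{equation}\label{log}
\|\zeta\|_\infty\lesssim\e\|\phi\|_{H^1}\Big(\int_{|k|\gtrsim\e^7}\frac{\mathrm dk}{|k|^2(1+|k|^2)}\Big)^{1/2}\lesssim r_\e\|\phi\|_{H^1}\lesssim\omega.
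\end{equation}
This is the only source of the logarithm when $n=2$.

Let $y$ solve
\[
\p_ty-\la_1y=L_dH,\qquad y(0)=0.
\]
Since $\la_1<0$, \eqref{wp2} gives
\begin{equation}\label{Hy}
\|(\na\zeta,H,y,\p_ty)\|_{\cX^1}\lesssim\omega.
\end{equation}
By \eqref{log} and \eqref{Hy}, multiplication by $\zeta(t)$ has norm $O(\omega)$ on $L^2$, $H^1$ and $H^2$.

\emph{Step 2. The correctors.} Let $(\Omega v)_j=v_i(\p_iz_j-\p_jz_i)$. Since $q$ is a gradient,
\[
\PP(u\cdot\na u)=\PP(\Omega u)=\PP(z\cdot\na z)+\PP(\Omega q).
\]
Define
\begin{equation}\label{cor}
z_c=\PP(\Omega\zeta)-\PP\dv S_d(H,y),\qquad w_c=\zeta\cdot\na w-\p_ty,\qquad d_c=\zeta\cdot\na d-y.
\end{equation}
Step 1, \eqref{prod} and \eqref{list} imply
\begin{equation}\label{corsize}
\|z_c\|_{L^\infty L^2\cap\cY^1}+\|(w_c,d_c)\|_{\cX^1}+\|\zeta\cdot\na w\|_{\cY^2}\lesssim\omega.
\end{equation}
Set $(\tilde z,\tilde w,\tilde d)=(z+z_c,w+w_c,d+d_c)$. Differentiate \eqref{cor} in time and use
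\[
\p_t^2y=\la_1\p_ty+L_d(\na q+H')+(\p_tL_d)H.
\]
Every occurrence of $q$ in the equations for $z$, $w$ and $d$ cancels, and we obtain the exact identities
\begin{equation}\label{nf}
\begin{aligned}
\p_t\tilde z+\PP(z\cdot\na z)&=\PP\dv\big(S_d(\na z,w-\p_ty)+\Sigma_2\big)+\PP R_1,\\
\p_t\tilde w+z\cdot\na w&=\Delta d+G_d(\na z,w-\p_ty)+(|F|^2-|w|^2)d+R_2,\\
\p_t\tilde d+z\cdot\na d&=w-\p_ty+R_3,
\end{aligned}
\end{equation}
where
\begin{align*}
R_1&=-\Omega q'+(\p_t\Omega)\zeta+(\rho^{-1}-1)\dv\Sigma-\dv\big(S_d(H',0)+(\p_tS_d)(H,y)\big),\\
R_2&=-q'\cdot\na w+\zeta\cdot\na\p_tw+(\rho^{-1}-1)\cG-L_dH'-(\p_tL_d)H,\\
R_3&=-q'\cdot\na d+\zeta\cdot\na\p_td.
\end{align*}

\emph{Step 3. The remainders form a residual of size $\omega$.} The two parts of $\Omega q'$ are $O(\omega)$ in $L^1L^2\cap\cY^0$ and in $\cY^1\cdot\cX^1\subset\cZ$, respectively. Next,
\[
(\p_t\Omega)\zeta=\dv(\zeta\otimes\p_tz)-\na(\zeta\cdot\p_tz)+O(|\na\zeta||\p_tz|).
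\]
Here $\zeta\otimes\p_tz$ is $O(\omega)$ in $\cY^0$, the gradient is removed by $\PP$, and the last term is $O(\omega)$ in $\cZ$. Since $|\rho^{-1}-1|\lesssim\e|\phi|$, the terms containing this factor are $O(\omega)$ in $\cY^0\cap\cZ$, by \eqref{wp2} and \eqref{prod}. The tensor under the last divergence in $R_1$, and the other terms of $R_2$, are $O(\omega)$ in $\cY^0$ by Step 1 and \eqref{list}. For the same reasons, $\|R_3\|_{\cY^1}\lesssim\omega$.

\emph{Step 4. Comparison with the limit.} Let $(a,b,\theta)=(\tilde z-\bar u,\tilde w-\bar w,\tilde d-\bar d)$. Subtract \eqref{isys} from \eqref{nf} and substitute
\begin{gather*}
z-\bar u=a-z_c,\qquad w-\bar w=b-w_c,\qquad d-\bar d=\theta-d_c,\\
w-\p_ty=\tilde w-\zeta\cdot\na w.
\end{gather*}
Then $(a,b,\theta)$ solves \eqref{lin} with coefficients $(0,0,z,d)$. By \eqref{diff}, the right side has the form required in Lemma \ref{Lst}, with $d^*=\bar d$. The exceptions are the $R_i$ and the following terms:
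\begin{itemize}
\item in $f_2$, the terms $z\cdot\na z_c$ and $z_c\cdot\na\bar u$;
\item in $h_2$ and $h_3$, terms bounded pointwise by a multiple of
\[
|\na z_c|+|\zeta\cdot\na w|+|\Delta d_c|+|z||\na w_c|+|z_c||\na\bar w|+(|U|+|\bar U|)(|w_c|+|\na d_c|)+\Xi|d_c|;
\]
\item in $h_4$, the terms $z\cdot\na d_c$, $z_c\cdot\na\bar d$ and $\zeta\cdot\na w$.
\end{itemize}
By \eqref{corsize} and \eqref{prod}, these are $O(\omega)$ in $\cZ$, $\cY^0$ and $\cY^1$, respectively. Since $\|Y(0)\|+\|\theta(0)\|\lesssim\delta+\omega$, Lemma \ref{Lst} gives
\begin{equation}\label{Ybd}
\sup_I\Big(\|Y\|^2+\frac{\|\theta\|^2}{1+t}\Big)+\int_I\big(\cD+\|\p_t\theta\|^2\big)\mathrm dt\lesssim(\delta+\omega)^2.
\end{equation}
The proposition follows from \eqref{Ybd} and \eqref{corsize}, because $\delta+\omega\lesssim\delta+r_\e(\e+\fa)$.
\end{proof}

\section{Global bounds and the limit: Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

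\subsection{Closing the a priori bound}

Assume \eqref{HK} on $I\subset[0,T)$. We claim that
\begin{equation}\label{Nint}
\int_I\cN\,\mathrm dt\le C_M+o(1).
\end{equation}
Here $C_M$ is independent of $K$, and $o(1)$ tends to zero as $\e+\delta\to0$, at a speed depending only on $K$ and $M$.

Write $U=\bar U+(0,Z-\bar Z)+(\phi,q,0,0)$. The contribution of $\bar U$ to $\int(N_1^4+N_2^2)$ is at most $C_M$, by Proposition \ref{Pdec}.

For the second piece, interpolate between Proposition \ref{Pnf} and the bounds on $Z-\bar Z$ in $L^\infty H^3$ and on its gradient in $L^2H^2$. This gives
\[
\|Z-\bar Z\|_{L^\infty H^2}+\|\na(Z-\bar Z)\|_{L^2H^{7/4}}=o(1).
\]
By \eqref{GN} and $H^{7/4}\subset L^\infty$, this piece contributes $o(1)$.

For the third piece, $\|(\phi,q)\|_{\Lf}^4\le C_K\|(\phi,q)\|_\infty^2$. So Lemma \ref{Lac} shows that its contribution is $o(1)$, apart from $\int\|\na(\phi,q)\|^2$. By \eqref{basic}, $\int\|\na q\|^2\le C_M$. To bound $\na\phi$, test the momentum equation with $\e\na\phi$:
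\[
\e\ddt\lt\rho u,\na\phi\rt+\int p'(\rho)|\na\phi|^2=\|\dv(\rho u)\|^2+\e\lt\dv(\Sigma-\rho u\otimes u),\na\phi\rt.
\]
Integration in time gives $\int_I\|\na\phi\|^2\le C\int_I\|\na u\|^2+\e C_K\le C_M+o(1)$. Since $\e\int_ID\le\e K$, \eqref{Nint} is proved.

Suppose the $o(1)$ term in \eqref{Nint} is at most $1$. Then Proposition \ref{Pap}, Gr\"onwall's inequality and $D\lesssim D_1+N_2^2$ yield
\[
\sup_I\|U\|_{H^s}^2+\int_ID\,\mathrm dt\le K_M,
\]
where $K_M\ge M^2$ depends only on $M$. Choose $K=2K_M$. Then choose $\e_0$ so small that all the preceding steps apply when $\e+\delta\le\e_0$.

The left side of \eqref{HK} is continuous in $T'$ and is initially at most $K/2$. We have shown that it is at most $K/2$ whenever it is at most $K$. By Lemma \ref{Lloc}, the solution therefore extends to $[0,T)$, and \eqref{HK} holds for every $T'<T$. This proves the first part of Theorem \ref{T1}.

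Since $K$ depends only on $M$, Theorem \ref{T2} now follows from Proposition \ref{Pnf}, \eqref{wp1} and Lemma \ref{Lac}. \qed

\subsection{The converse}

Suppose $\sup_t\|U\|_{H^s}\le M$ along a sequence $\e\to0$, and fix $T'<T$. Then $\cN\le C_M+\e D$ and $D\le C_M(1+D_1)$. For small $\e$, \eqref{high} therefore bounds $\int_0^{T'}D$ in terms of $M$ and $T'$. Thus \eqref{HK} holds on $[0,T']$ for some $K$.

By Lemma \ref{Lac}, $(\phi,q)\to0$ in $L^2W^{1,\infty}$. By \eqref{list}, $\p_t(z,w,d)$ is bounded in $L^2H^2$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $(z,w,d)$ converges in $C([0,T'];H^{s-1}_{\rm loc})$ for every $T'<T$.

This suffices to pass to the limit in the equations for $w$ and $d$. It also suffices for the momentum equation tested with compactly supported solenoidal fields. The limit solves \eqref{isys} with the given data. The bound \eqref{hyp} and $\na\bar u\in L^2_{\rm loc}H^s$ follow by weak lower semicontinuity. \qed

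\subsection{Proof of Corollary \ref{C1}}

By \eqref{basic}, $\|\bar Z(t)\|\le CM_0$. As long as $\bar E_1\le1$, the bound \eqref{hyp} holds with some $M=M(M_0)$. Proposition \ref{Pdec} and \eqref{high} then give $\bar E_1(t)\le C(M_0)\eta^2$. Choose $\eta$ so that this is at most $\frac12$. Continuity and Lemma \ref{Lloc} finish the proof. \qed

\section{Optimality of the rate: Proof of Theorem \ref{T3}}\label{S5}

\emph{Step 1. The data.} Fix a component of $\bar Z_0$ that is nonzero. It lies in $L^2$, so its $x_1$-derivative is nonzero. Hence there is $\Psi=(\psi_1,\psi_2,\psi_3)\in C_c^\infty$, having only the corresponding component, such that $\dv\psi_1=0$ and $\lt\p_1\bar Z_0,\Psi\rt=1$. Let $B_R$ be a ball centered at the origin that contains the supports of the at most three test functions so obtained. Put
\[
\Phi_\e=\frac{r_\e}\e\,\Delta(x_1\eta_\e).
\]

If $n=3$, let $\eta_\e$ be a fixed function in $C_c^\infty$ that equals $1$ on $B_R$. If $n=2$, let $\eta_\e(x)=\eta(\log|x|/|\log\e|)$, where $\eta$ is smooth, $\eta=1$ on $(-\infty,\frac14]$ and $\eta=0$ on $[\frac12,\infty)$. In that case $\Delta(x_1\eta_\e)$ is supported in $\e^{-1/4}\le|x|\le\e^{-1/2}$, and
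\[
|\na^j\Delta(x_1\eta_\e)|\lesssim|\log\e|^{-1}|x|^{-1-j}.
\]
So in both cases $\Phi_\e$ is bounded in $H^s$, and $\eta_\e=1$ on $B_R$ for small $\e$.

Write $\nu=\nu_\e$ and assume $C_0\ge1$. Theorem \ref{T1} applies with a larger $M$, so Section \ref{S3} is available on $[0,\min\{1,T/2\}]$, with $\delta=0$ and $\omega\lesssim r_\e\nu$. The constants below may depend on $\Psi$, but not on $\nu$ or $C_0$.

Let $Y=(a,b,\na\theta)$ be as in the proof of Proposition \ref{Pnf}, and let $Z_c=(z_c,w_c,\na d_c)$. Then $Z-\bar Z=Y-Z_c$ and $Y(0)=Z_c(0)$. By \eqref{Ybd} and the bounds in that proof, \eqref{lin} shows that $\p_tY$ is $O(r_\e\nu)$ in $L^{4/3}H^{-1}$ on this time interval. Hence
\begin{equation}\label{low1}
\lt Z(t)-\bar Z(t),\Psi\rt=\lt Z_c(0)-Z_c(t),\Psi\rt+O(r_\e\nu\,t^{1/4}).
\end{equation}

\emph{Step 2. Reduction to a free wave.} By \eqref{cor} and $\p_ty=\la_1y+L_dH$,
\begin{equation}\label{low2}
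\lt Z_c,\Psi\rt=\lt\zeta,\Psi_1\rt+\lt H,\Psi_2\rt+\lt y,\Psi_3\rt,
\end{equation}
where the $\Psi_i(t)$ are supported in $B_R$ and bounded in $H^1$. By \eqref{Hy}, $\|y(t)\|\lesssim r_\e\nu t$. The first two terms of \eqref{low2} are linear in $\phi$ through \eqref{zeta}. They are bounded by $Cr_\e\|\phi\|_{H^{-1}}$, by the computation in \eqref{log} at low frequencies and by duality at high frequencies.

The pair $(\phi-\e\bar\pi,\QQ(\rho u))$ solves the acoustic system \eqref{ac} with right side
\[
\big(-\e\p_t\bar\pi,\ \QQ\dv(\cH-\bar\cH)\big).
\]
By \eqref{list}, $\|\p_t\bar\pi\|_{\cY^0}\lesssim1$, and by \eqref{wp1}, $\|\cH-\bar\cH\|_{\cY^0}\lesssim\nu$. Also $\QQ(\rho_0u_0)=\e\QQ(\phi_0\bar u_0)$. Since the acoustic group is unitary on $H^{-1}$,
\[
\big\|\phi(t)-\cos(t|\na|/\e)\phi_0\big\|_{H^{-1}}\lesssim\e+\nu t^{1/2}.
\]
Thus, at the cost of an error $O(r_\e(\e+\nu t^{1/2}))$ in \eqref{low2}, we may replace $\zeta$ and $H$ by
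\[
-r_\e\nu(1-\lo)\na W\quad\text{and}\quad-r_\e\nu\na^2W,\qquad\text{where }W(t)=\cos(t|\na|/\e)(x_1\eta_\e).
\]

\emph{Step 3. The free wave.} For $j=1,2$ we have $\|\na^jW(0)\|_1\lesssim\e^{-1}$. In particular, $\|\lo\na W\|_\infty\lesssim\e^{7n-1}\to0$.

At $t=0$ we have $\na W=e_1$ and $\na^2W=0$ on $B_R$. Moreover $y(0)=0$ and $\Omega e_1=\p_1z-\na z_1$. Therefore
\[
\lt Z_c(0),\Psi\rt=-r_\e\nu\big(\lt\p_1\bar Z_0,\Psi\rt+o(1)\big).
\]

For fixed $t>0$, both $\na W(t)$ and $\na^2W(t)$ tend to zero uniformly on $B_R$ as $\e\to0$. If $n=3$, this is Huygens' principle. If $n=2$, the data are supported in $|x|\le\e^{-1/2}\ll t/\e$, so Poisson's formula gives
\[
|\na^jW(t,x)|\lesssim(\e/t)^2\|\na^jW(0)\|_1\lesssim\e/t^2\qquad(x\in B_R).
\]

Inserting these facts into \eqref{low1} and using $\e/\nu\le1/C_0$, we obtain
\[
\limsup_{\e\to0}\Big|\frac{\lt Z(t)-\bar Z(t),\Psi\rt}{r_\e\nu}+1\Big|\le C\big(t^{1/4}+C_0^{-1}\big).
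\]
Choose $t_0$ small and $C_0$ large so that the right side is at most $\frac12$ for $t\le t_0$. Theorem \ref{T3} follows, with $c_0$ the least of the numbers $(2\|\Psi\|)^{-1}$. \qed

\end{document}
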